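\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{Remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\MPC}{\textsf{MPC}}
\newcommand{\poly}{\operatorname{poly}}
\renewcommand{\paragraph}[1]{\par\vspace{0.15cm}\noindent{\bf #1}.}

\begin{document}

\title{\Large Deterministic Maximal Matching with Batch Updates\\ in a Constant Number of Massively Parallel Rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider maintaining a maximal matching under batches of edge insertions and deletions in the Massively Parallel Computation model with local memory $S=n^{\alpha}$, for a constant $\alpha\in(0,1)$. The randomized algorithm of Nowicki and Onak needs $\bigO(1)$ rounds for a batch of $S^{1-\eps}$ updates, and $\bigO(\log\log n)$ rounds for a batch of $\Theta(S)$ updates.

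We give a deterministic algorithm that handles a batch of $\Theta(S)$ updates in $\bigO(1)$ rounds in the worst case, with linear global memory. For batches of an arbitrary size $k$, it takes $\bigO(1+\log\lceil k/S\rceil)$ rounds.

We also show that, for every $k$, the static problem is the only obstacle. With polynomial global memory, the randomized round complexity of processing $k$ updates against an adaptive adversary equals, up to a constant factor, that of computing a maximal matching of a graph with $k$ edges.
\end{abstract}

\section{Introduction.}

\subsection{Parallel Computation: the \MPC{} model.}
In the Massively Parallel Computation (\MPC) model~\cite{KSV}, the data is spread over machines that work in synchronous rounds. In a round, a machine computes on its own data and then sends and receives messages. Both its memory and its communication per round are limited to $\bigO(S)$ words of $\Theta(\log n)$ bits. For graphs on $n$ vertices we take $S=n^{\alpha}$, where $\alpha\in(0,1)$ is any constant. The \emph{global memory} is the combined memory of all machines. Local computation is not charged for, and communication is limited only by the memory.

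Sorting and prefix sums take $\bigO(1)$ rounds and linear global memory~\cite{GSZ}. We use without comment their standard consequences, such as computing degrees, or attaching to each record the data stored under its key.

\subsection{Changing Graphs: Batch Dynamic Algorithms.}
The input is a sequence of simple graphs $G^0,G^1,G^2,\dots$ on a fixed set of $n$ vertices, each with at most $m$ edges. The graph $G^t$ is obtained from $G^{t-1}$ by a \emph{batch} of at most $k$ edge insertions and deletions. The bound $k$ is known in advance, and $k\in\bigO(n+m)$, so that a batch fits in the global memory. Before it sees the next batch, the algorithm has to mark the edges of a maximal matching of $G^t$. The list of changes to the matching then follows by sorting. The goal is to minimize the number of rounds spent on a batch.

\subsection{Maximal Matching in \MPC.}

\paragraph{Results for static graphs}
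A maximal matching can be found in $\bigO(1)$ rounds with local memory $n^{1+\Omega(1)}$~\cite{LMSV}, and in $\bigO(\log\log n)$ rounds with local memory $\bigO(n)$~\cite{BHH}. With local memory $n^\alpha$, there is a randomized $\tilde\bigO(\sqrt{\log n})$ round algorithm~\cite{GU}, and a deterministic $\bigO(\log\Delta+\log\log n)$ round algorithm for maximum degree $\Delta$~\cite{CDP}.

\paragraph{Results for dynamic graphs}
Italiano et al.~\cite{ILMP} studied single updates, and Dhulipala et al.~\cite{DDK} studied batches of updates for connectivity. Nowicki and Onak~\cite{NO} maintain a minimum spanning forest and 2-edge connected components in $\bigO(1)$ rounds per batch of size $\Theta(S)$. Their bound for maximal matching is weaker. A batch of size $S^{1-\delta}$ takes $\bigO(\log(1/\delta))$ rounds, so a batch of size $\Theta(S)$ takes $\bigO(\log\log n)$ rounds, and the algorithm is randomized. The same trade-off appears in the later work of Czumaj, Mishra, and Mukherjee~\cite{CMM} on approximate matching with small global memory.

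\subsection{Our Results.}
Table~\ref{t:results} compares our bounds with those of~\cite{NO}. Throughout, $\eps\in(0,1)$ is an arbitrary constant, and hidden constants may depend on $\alpha$ and $\eps$.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|}\hline
 & Batch size $k$ & Rounds per batch & Type\\\hline
\cite{NO} & $S^{1-\eps}$ & $\bigO(1)$ & randomized\\
\cite{NO} & $\Theta(S)$ & $\bigO(\log\log n)$ & randomized\\\hline
Theorem~\ref{thm:main} & $\Theta(S)$ & $\bigO(1)$ & deterministic\\
Theorem~\ref{thm:main} & any & $\bigO(1+\log\lceil k/S\rceil)$ & deterministic\\
Theorem~\ref{thm:all} & any & $\Theta(\text{static complexity for $k$ edges})$ & randomized\\\hline
\end{tabular}
\caption{Batch dynamic maximal matching with local memory $S=n^\alpha$.}\label{t:results}
\end{table}

\paragraph{Batches that fill a machine}
Theorem~\ref{thm:main} brings maximal matching to $\bigO(1)$ rounds for batches of size $\Theta(S)$, as for the other two problems of~\cite{NO}. The bound holds for every batch, and the global memory is $\bigO(n+m)$. The algorithm is deterministic, so the updates may depend on all its earlier answers.

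\paragraph{Batches of any size}
One batch can create an arbitrary graph with $k$ edges. Hence the dynamic problem is at least as hard as the static problem on such graphs. Theorem~\ref{thm:all} proves the converse for every $k$, at the cost of randomization and a factor $n^\eps$ in the global memory.

\paragraph{The approach}
Color a maximal set of edges with $q$ colors so that each color class is a matching. After $K$ deletions, some class has lost at most $K/q$ edges. Moreover, the vertices missed by a class induce a graph of degree less than $q$. On each of these graphs we recurse with about $\sqrt q$ colors, which gives a tree of alternative matchings. After a batch, we follow the least damaged classes down the tree.

A level with $q$ colors is still useful when it is $\bigO(\log^2 q)$ batches out of date, and this is enough time to refresh it in the background. The edges that such a level fails to cover number at most $k\cdot q^{\bigO(1)}$ and have a vertex cover of size $\bigO(k/\sqrt q)$. This polynomial slack lets us finish all levels together in a constant number of steps. Finally, the tree can be built so that its branches are similar enough to be stored in linear memory.

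\begin{Remark}\rm
Our results have three limitations. First, the algorithm of~\cite{NO} always changes $\bigO(k)$ matching edges. We keep this guarantee for batches of size at most $S^{1-\eps}$, the range in which~\cite{NO} takes $\bigO(1)$ rounds. A larger batch may change much of our matching, and we do not know whether that can be avoided. Second, a nonempty initial graph needs $\bigO(n^\eps)$ rounds of preprocessing. Third, one local step finds a cut sparsifier. To stay within $\bigO(S)$ words we do this by exhaustive search; it takes polynomial time if polynomial scratch space is allowed. All other local steps take polynomial time.
\end{Remark}

\subsection{Comparison with Other Results.}
Keeping many edge-disjoint matchings and using one that suffered few deletions is a known idea. Khanna, Konrad, and Dark~\cite{KKD} store a hierarchy of maximal matchings in a stream with few deletions, and repair the least affected one. Chuzhoy, Khanna, and Song~\cite{CKS}, following Bernstein et al.~\cite{BBKS}, maintain a maximal matching sequentially and deterministically. They use the color classes of a bounded degree subgraph and a multi-level structure, and obtain amortized update time $n^{1/2+o(1)}$. The parallel algorithms of~\cite{GT,BB} perform little work per update, but are randomized and have polylogarithmic depth. Like~\cite{NO}, we optimize rounds and not work.

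Our subroutines also adapt known techniques. Lemma~\ref{lem:shrink} is a version of Luby's derandomized step~\cite{Luby}, implemented by conditional expectations and gradual sparsification as in~\cite{CPS,CDP}. Sections~\ref{sec:main} and~\ref{sec:all} build on filtering~\cite{LMSV}. Replacing the random sample by a cut sparsifier computed by merge-and-reduce follows Assadi~\cite{Assadi}. Rebuilding in the background is classical~\cite{Overmars}. Our contribution is the tree of colorings, its maintenance in $\bigO(1)$ rounds and linear memory, and the simultaneous treatment of all its levels.

\section{Limits on the Batch Size.}\label{sec:limits}
Two simple observations put the results in context. The first is from~\cite[Section 2]{NO}.

\begin{proposition}\label{prop:lower}
Suppose that a dynamic algorithm starts from the empty graph without preprocessing and handles $k$ updates in $R$ rounds. Then a maximal matching of any graph with at most $k$ edges can be computed in $R$ rounds with the same memory.
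\end{proposition}
\begin{proof}
Insert the whole graph in the first batch.
\end{proof}

The second explains why we need a data structure. The algorithm of~\cite{NO} uses only the graph, an arbitrary maximal matching of it, and the batch. Take any graph $H$ on $S$ vertices and attach a pendant edge to each vertex. The pendant edges form a maximal matching, and deleting them is a batch of size $S$ that leaves $H$. So an $\bigO(1)$ round algorithm of that kind for batches of size $S$ would solve the static problem in $\bigO(1)$ rounds with local memory linear in the number of vertices. To our knowledge this is open.

\section{Matching Trees for the \MPC{} model.}\label{sec:tree}
From now on $n$ is large, and $k\ge S$, which we can ensure by increasing $k$.

\paragraph{Parameters}
For $j\ge0$ let $q_j=2^{2^j-1}$ and $D_j=q_j^6$. Then
\[
q_0=1,\qquad q_{j+1}=2q_j^2,\qquad q_0q_1\cdots q_j\le q_j^2 .
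\]
Let $L$ be the largest index with $q_L\le n^\beta$, for a small constant $\beta>0$, and let $q=q_L$. We write $\poly(\cdot)$ for polynomial bounds whose degree is an absolute constant, independent of $\beta$. Finitely many bounds $\poly(q)$ occur below. We choose $\beta$ so small that each of them is at most $\min\{S,n/S,n^\eps\}$. In the other direction, $n=q^{\bigO(1)}$ with an exponent that depends on $\beta$, and $2^L=\Theta(\log n)$.

A \emph{$c$-layering} of a set of edges is a partition into \emph{layers} $E_0,\dots,E_L$, together with a vertex cover $F_j$ of each $E_j$, such that
\[
|F_j|\le ck/\sqrt{q_j}\qquad\text{and}\qquad |E_j|\le ck\,q_j^{c}.
\]
This section proves the following lemma.

\begin{lemma}\label{lem:ds}
There are a constant $c\geq 1$ and a deterministic algorithm with the following property. After batch $t$, it computes in $\bigO(1)$ rounds a matching $M^\circ$ of $G^t$ and a $c$-layering of the edges of $G^t-V(M^\circ)$. Its global memory is $\bigO((n+m)n^\eps)$ in general, and $\bigO(n+m)$ if $k\le Sq$. It needs $\bigO(n^\eps)$ rounds of preprocessing, and none if $G^0$ is empty.
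\end{lemma}

\paragraph{Description}
Fix the rooted tree whose root has level $L$ and in which each node of level $j\ge0$ has $q_j$ children of level $j-1$. It has at most $(L+2)q^2$ nodes. A \emph{matching tree} consists of times $t^*\le t_L\le\dots\le t_0$ and a matching $M_y$ for each node $y$ other than the root. We use the following terms.
\begin{itemize}
\item An edge is \emph{$j$-light} if it belongs to the \emph{reference graph} $G^{t^*}$ and both its endpoints have degree less than $D_j$ there. Every other edge is \emph{$j$-eligible}. No edge is $0$-light.
\item The \emph{classes} of a node $x$ are the matchings $M_y$ of its children. An edge in one of them is \emph{colored at $x$}.
\item The set $B_x$ of \emph{blocked} vertices is empty for the root, and $B_y=B_x\cup V(M_y)$ for a child $y$ of $x$.
\item A \emph{gap} at a node $x$ of level $j$ is a pair $(e,y)$, where $y$ is a child of $x$ and $e$ is a $j$-eligible edge of $G^{t_j}-B_y$ that is not colored at $x$.
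\end{itemize}
Every node $x$ of level $j\ge0$ has to satisfy two invariants.
\begin{itemize}
\item[(I1)] Its classes are pairwise edge-disjoint matchings of $j$-eligible edges of $G^{t_j}-B_x$.
\item[(I2)] It has at most $k$ gaps.
\end{itemize}

\begin{lemma}\label{lem:sparse}
Let a node $x$ of level $j$ satisfy the invariants, let $y$ be its child, and let $t\ge t_j$. Every edge $e$ of $G^t-B_y$ is $j$-light, or is colored at $x$, or forms a gap $(e,y)$, or was inserted after time $t_j$. Hence a vertex set $Z$ touches at most $|Z|(D_j+q_j)+k+k(t-t_j)$ edges of $G^t-B_y$.
\end{lemma}
\begin{proof}
The first claim restates the definition of a gap. For the second, a vertex has fewer than $D_j$ edges that are $j$-light, and at most $q_j$ edges colored at $x$.
\end{proof}

\subsection{Closing gaps.}
View a gap $(e,y)$ with $e=uv$ as the triple $\{e,(u,y),(v,y)\}$. We call $(u,y)$ and $(v,y)$ its \emph{slots}. To \emph{close} the gap is to add $e$ to $M_y$. Closing pairwise disjoint gaps at $x$ preserves (I1) at $x$. It destroys exactly the gaps at $x$ that intersect the closed ones, and it creates none there. So we need matchings in hypergraphs of rank three.

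\begin{lemma}\label{lem:shrink}
Given $h\le n^{\bigO(1)}$ hyperedges of size at most $3$, one can deterministically find pairwise disjoint hyperedges that together intersect $\Omega(h)$ hyperedges, in $\bigO(1)$ rounds. Many instances can be solved in parallel, with global memory linear in $S$ plus their total size.
\end{lemma}
\begin{proof}
Let the \emph{type} $w(e)$ of a hyperedge $e$ be the least power of $8$ that is at least the degree of every vertex of $e$. For a constant $\rho$, write each type as $w=\lambda_1(w)\cdots\lambda_\rho(w)$, where the factors are powers of two not exceeding $S$. We thin out the hyperedges in $\rho$ stages. The \emph{value} of a survivor $e$ of stage $i$ is $v_i(e)=\lambda_1(w(e))\cdots\lambda_i(w(e))$, and $v_0(e)=1$.

In stage $i$, consider a vertex and a type $w$, and let $\lambda=\lambda_i(w)$. Cut the $d$ remaining hyperedges of type $w$ at this vertex into $\lceil d/\lambda\rceil$ chunks of size at most $\lambda$. Mark each remaining hyperedge $e$ with probability $1/(8\lambda_i(w(e)))$, pairwise independently, and let $X_e$ be the indicator of its mark. A marked hyperedge survives if no other member of its chunks is marked. The total value of the survivors is at least
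\[
\Phi=\sum_e v_i(e)\,X_e\Big(1-\sum_{\text{chunks }C\ni e}\ \sum_{f\in C\setminus\{e\}}X_f\Big),
\qquad\text{and}\qquad
\mathbb{E}[\Phi]\ge\frac18\cdot\frac58\sum_e v_{i-1}(e).
\]
The marks are determined by a seed of $\bigO(\log n)$ bits. Each term of $\Phi$ depends on one hyperedge or one chunk, so one machine can compute its conditional expectations. We fix $\lfloor\frac12\log_2 S\rfloor$ bits of the seed at a time, summing the conditional expectations for all choices along a tree of machines of arity $\lceil\sqrt S\rceil$. In $\bigO(1)$ rounds this finds a seed with $\Phi\ge\mathbb{E}[\Phi]$. Thus a stage keeps at least $1/16$ of the total value.

By induction, after stage $i$ a vertex lies in at most $w/(\lambda_1(w)\cdots\lambda_i(w))$ survivors of type $w$. So the final survivors of each type are disjoint, and the types of all final survivors sum to at least $16^{-\rho}h$. Discard every survivor that meets one of a larger type. A survivor $e$ meets at most three survivors of each smaller type, and their types sum to at most $3w(e)/7$. Hence at least $4/7$ of the sum remains.

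The remaining hyperedges are disjoint, and each such $e$ contains a vertex of degree more than $w(e)/8$. A hyperedge contains at most three of these vertices. So at least $\frac1{24}\cdot\frac47\cdot16^{-\rho}h$ hyperedges are intersected.

For many instances, solve each one of size at most $S$ greedily within a machine, and give each larger one its own machines.
\end{proof}

By repeating the lemma, we can reduce $h$ gaps to at most $h'\le h$ gaps in $\bigO(1+\log(h/h'))$ rounds. In $\bigO(\log n)$ rounds we can destroy all listed gaps, or find a maximal matching of a graph.

\subsection{Building the tree in linear memory.}
A \emph{base} for time $s$ is a matching tree that has no gaps and in which all times, including $t^*$, equal $s$. Writing down all its matchings could take about $nq^2$ words. We build it so that it can be stored by differences.

\begin{lemma}\label{lem:base}
A base for time $s$ can be computed in $\bigO(q^3)$ rounds and stored, both within global memory $\bigO(n+m)$. The matchings along any one root-to-leaf path can be listed in $\bigO(1)$ rounds within the same memory.
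\end{lemma}
\begin{proof}
Name a node of level $j$ by the tuple $(\sigma_L,\dots,\sigma_{j+1})$ of child indices leading to it, where $0\le\sigma_i<q_i$. If the tuple $x$ has a nonzero entry, let $h(x)$ be the largest $i$ with $\sigma_i\ne0$, and let $x^-$ be $x$ with this entry set to zero. The other nodes, including the root, are \emph{zero nodes}. For a nonzero node $x$ and its child $y=(x,\sigma)$ we have $y^-=(x^-,\sigma)$.

\paragraph{Construction}
We process the nodes one at a time, level by level from the top. Within a level, the zero node comes first, and the others follow in increasing order of $h(x)$. A zero node starts with empty classes. A nonzero node $x$ starts with copies of the classes of $x^-$, from which we remove the edges touching $B_x$.

Let $j$ be the level of $x$. For each child $y$ in turn, we add to $M_y$ a maximal matching of the $j$-eligible edges of $G^s-B_y$ not yet colored at $x$. This leaves no gaps. By Lemma~\ref{lem:shrink}, the total number of rounds is $\bigO(Lq^2\log n)\subseteq\bigO(q^3)$.

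\paragraph{Representation}
We store $G^s$ and a list $\Lambda_y$ for each class. If the parent of $y$ is a zero node, then $\Lambda_y=M_y$. Otherwise $\Lambda_y$ is the symmetric difference $M_y\oplus M_{y^-}$. So $M_y$ is the symmetric difference of the lists of $y,y^-,y^{--},\dots$, ending with the first of these nodes whose parent is a zero node.

The names of the nodes determine which lists are needed. To recover all matchings along one path, or all classes of one node, each list is needed at most once. Either task therefore takes $\bigO(1)$ rounds by sorting, with memory linear in the total length of the lists. The construction uses only these two kinds of access.

\paragraph{Total length of the lists}
At most $2m/D_j$ vertices have degree at least $D_j$. So a class of a node of level $j$ has at most $2m/D_j$ edges, and the classes of all zero nodes have total size at most $\sum_j 2mq_j/D_j=\bigO(m)$.

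Now let $x$ be a nonzero node with a child $y$, and let $b=|B_x\oplus B_{x^-}|$. We claim that $|\Lambda_y|\le2b$. At most $|B_x\setminus B_{x^-}|$ edges are removed from the copy of $M_{y^-}$. Consider an edge $e$ that is then added to $M_y$ and does not touch $B_{x^-}\setminus B_x$. It avoids both $B_x$ and $B_{x^-}$. It is not colored at $x^-$, since otherwise it would have been copied and kept. As $(e,y^-)$ is not a gap, $e$ meets an edge of $M_{y^-}$, and that edge must have been removed. Each removed edge has at most one endpoint outside $B_x$. So at most $|B_{x^-}\setminus B_x|+|B_x\setminus B_{x^-}|=b$ edges are added, which proves the claim. It follows that $|B_y\oplus B_{y^-}|\le 5b$.

If $h(x)=h$ and $x$ has level $h-1$, then $x$ and $x^-$ are siblings, so $|B_x\oplus B_{x^-}|\le 8m/D_h$. By induction down the tree, $|\Lambda_y|=\bigO(5^hm/D_h)$ whenever the parent $x$ of $y$ has $h(x)=h$. There are at most $hq_h^2$ such nodes $y$. The total length of these lists is therefore $\sum_h\bigO(h5^hm/q_h^4)=\bigO(m)$.
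\end{proof}

\paragraph{Versions and profiles}
Every matching tree that we use is derived from a base and has the same reference graph. We call it a \emph{version}. We store it as a pointer to its base, the difference between each $M_y$ and its counterpart in the base, and the list of its gaps. We will see that this takes $k\poly(q)$ words. We also keep a log of all updates since the time of the oldest base in use.

The \emph{profile} of a vertex $v$ in a version consists of
\begin{itemize}
\item the degree of $v$ in the reference graph, and its edges there if this degree is less than $D_L$;
\item for each node $y$, the edge of $M_y$ at $v$, if there is one.
\end{itemize}
Each stored list of class edges has at most two edges at $v$. So a profile is determined by $\poly(q)$ stored records, all containing $v$. Hence any $r$ profiles, in versions derived from $\bigO(1)$ bases, can be fetched together in $\bigO(1)$ rounds, using memory $\bigO(n+m)+r\poly(q)$ in addition to that of the versions.

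\subsection{Edit operations -- refreshing the lower levels.}
Let $T_j=4^j$ for $0\le j\le L$, and let $T_{L+1}=q^3$. A version has \emph{rank $j$ and time $s$} if $t_i=s$ for all levels $i\le j$. Rank $L+1$ is reserved for bases.

\begin{lemma}\label{lem:refresh}
Let $j\le L$ and $0\le s-p\le 2T_{j+1}$. From a version of rank $j+1$ and time $p$, one can compute in $\bigO(T_j)$ rounds a version of rank $j$ and time $s$. The classes and times of the levels above $j$ stay the same, and the other classes change by $k\poly(q)$ edges in total. Apart from the work at the root, the computation uses $k\poly(q)$ memory and fetches $k\poly(q)$ profiles at a time. The work at the root, needed only for $j=L$, uses a copy of $G^s$ and memory $\bigO(q(n+m))$, or $\bigO(n+m)$ if $k\le Sq$.
\end{lemma}
\begin{proof}
Let $K=2kT_{j+1}$. This bounds the number of updates between times $p$ and $s$, and $k\le K=\bigO(kq_j^3)$. We process the levels $i=j,j-1,\dots,0$ in this order, and all nodes of a level in parallel. We set $t_i=s$ and do the following at each node $x$ of level $i$. Here $B_x^{\rm old}$ and $B_x$ are its blocked sets in the old and the new version.
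\begin{enumerate}
\item Remove from the classes of $x$ the edges that are absent from $G^s$ or touch $B_x$.
\item Let $Z_x$ consist of $B_x\oplus B_x^{\rm old}$ and the endpoints of three kinds of edges: those updated between times $p$ and $s$, those removed in step 1, and those in the old gaps at $x$.
\item Find the gaps at $x$, and close gaps until at most $k$ remain.
\end{enumerate}
After these steps $x$ satisfies both invariants.

\paragraph{All gaps touch $Z_x$}
Suppose that $(e,y)$ is a gap after step 1 and that $e$ avoids $Z_x$. Then $e$ was not updated, so it is an edge of $G^p$, and it avoids $B_x^{\rm old}$. It is disjoint from all removed edges, so in the old version it was uncolored at $x$ and avoided $V(M_y)$. Thus $(e,y)$ was an old gap. But then its endpoints are in $Z_x$, a contradiction.

\paragraph{The size of $Z_x$}
Let $b_i$ be the maximum of $|B_x\oplus B^{\rm old}_x|$ over level $i$. Then $b_j=0$. Step 1 removes at most $q_ib_i$ edges besides updated ones, so
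\[
|Z_x|\le b_i+2K+2q_ib_i+2k\le4q_i(K+b_i).
\]
Each class gains at most $|Z_x|$ edges, and each of them has an endpoint in $Z_x$. Hence $|B_y\oplus B_y^{\rm old}|\le2|Z_x|$ for every child $y$, and $K+b_{i-1}\le9q_i(K+b_i)$. Therefore
\[
|Z_x|\le 9^{j+1}q_j^2K=\bigO(kq_j^6)
\]
for every processed node. This also gives the bound on the number of changed edges.

\paragraph{Implementation below the root}
Steps 1 and 2 need only the log, the old gaps, and the profiles of the endpoints of updated edges and of edges changed at higher levels.

For step 3, apply Lemma~\ref{lem:sparse} to the parent of $x$, which satisfies the invariants with time $p$ or $s$. Every edge of $G^s-B_x$ touching $Z_x$ appears in the profile of a vertex of $Z_x$, in the gap list of the parent, or in the log. We collect these candidates. Each was an edge at some time between $t^*$ and $s$, so the log tells whether it belongs to $G^s$. The profiles of its endpoints then tell which gaps it forms.

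By the same lemma, and since $q_{i+1}\le2q_j^2$, the number of gaps is at most
\[
q_i\big(|Z_x|(D_{i+1}+q_{i+1})+k+K\big)=k\poly(q_j).
\]
So $\bigO(1+\log q_j)=\bigO(2^j)$ applications of Lemma~\ref{lem:shrink} leave at most $k$ gaps. All levels together take $\bigO((j+1)2^j)\subseteq\bigO(T_j)$ rounds.

\paragraph{Implementation at the root}
The root has at most $qm$ gaps. With memory $\bigO(q(n+m))$ we list them and destroy them all in $\bigO(\log n)$ rounds. If $k\le Sq$, we use Lemma~\ref{lem:root} below instead. It applies because the old version is a base and $|Z_{\rm root}|\le2K\le4Sq^4$. It takes $\bigO(\log^2n)=\bigO(T_L)$ rounds.
\end{proof}

\subsection{Edit operations -- refreshing the root in linear memory.}
At the root the degrees are unbounded, and the gaps may not fit in linear memory. We therefore keep them implicit and work with a balanced selection of them.

\begin{lemma}\label{lem:root}
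Suppose that the classes of the root are those of a base, restricted to the edges of $G^s$. Suppose also that the edge of every gap at the root touches a given set $Z$ of at most $4Sq^4$ vertices. Then all these gaps can be destroyed, by closing gaps, in $\bigO(\log^2n)$ rounds with global memory $\bigO(n+m)$.
\end{lemma}
\begin{proof}
At most $a=q|Z|\le4Sq^5$ gaps are ever closed. The \emph{palette} of a vertex is the list of the root's classes that match it. At all times, the palettes have total length at most $4qm/D_L+2a=\bigO(m/q^5+Sq^5)$.

\paragraph{Placing the data}
Split $Z$ into $g=\bigO(q^5)$ groups of at most $S/q$ vertices. For each $L$-eligible edge of $G^s$ touching $Z$, call one endpoint in $Z$ its \emph{tail}, and the other endpoint its \emph{head}. For a group and a head $u$ adjacent to it, form a \emph{packet} from the palette of $u$ and the edges with head $u$ and tail in the group. Each edge carries a bit that says whether it is colored.

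A packet has size $\bigO(S)$. The total size of the packets is $\bigO(m+g(m/q^5+Sq^5))=\bigO(n+m)$. Put them on $N=\bigO((n+m)/S)$ machines, so that each machine serves a single group. Give every machine the palettes of its group, which take $\bigO(S)$ words. Each machine can now enumerate the gaps formed by its edges, one class at a time. We redo this placement, in $\bigO(1)$ rounds, at the start of every iteration below.

\paragraph{One iteration}
Fix $A=\Theta(n+m)$ such that $A\ge2(qa+2ag+NS)$ always holds. Let $\Gamma$ be the current number of gaps. If $\Gamma\le A$, list all gaps and finish with Lemma~\ref{lem:shrink}. Otherwise let $r=\lfloor\Gamma/A\rfloor$, so that $A\le\Gamma/r\le2A$.

The $\gamma$ gaps of one class on one machine form a bipartite graph between tails and heads, where a vertex with both roles counts as two. The machine selects $\lceil\gamma/r\rceil$ of them so that a vertex of degree $d$ is in at most $\lceil d/r\rceil$ selected gaps. To do this, it splits such a vertex into $\lceil d/r\rceil$ vertices of degree at most $r$. By K\H{o}nig's theorem the resulting graph is a union of $r$ matchings, and the selection is made from the largest.

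Between $\Gamma/r$ and $2A+Nq=\bigO(n+m)$ gaps are selected in total. We list them and close a maximal disjoint subset, in $\bigO(\log n)$ rounds.

\paragraph{Progress}
Let $U$ be the set of slots of the gaps closed in this iteration, so $|U|\le2a$. Let $d(\xi)$ be the number of gaps that contained the slot $\xi$ at the start of the iteration. Every selected gap intersects a closed one. At most $qa$ of them share their edge with a closed gap, and the others contain a slot of $U$.

A slot $\xi=(v,y)$ lies in at most $d(\xi)/r+\mu(\xi)$ selected gaps. Here $\mu(\xi)$ is the number of machines on which $v$ is a head, plus the number on which it is a tail. A vertex is a head on at most $g$ machines, and the tails on one machine have at most $S$ slots. Hence $\sum_{\xi\in U}\mu(\xi)\le2ag+NS$, and
\[
\frac{\Gamma}{r}\le qa+2ag+NS+\frac1r\sum_{\xi\in U}d(\xi)\le\frac{\Gamma}{2r}+\frac1r\sum_{\xi\in U}d(\xi).
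\]
So $\sum_{\xi\in U}d(\xi)\ge\Gamma/2$. A gap has two slots, so at least $\Gamma/4$ gaps are destroyed. Thus $\bigO(\log n)$ iterations suffice.
\end{proof}

\subsection{Scheduling the edit operations.}
For $0\le j\le L+1$ define
\[
p_j(t)=T_j\big(\lfloor t/T_j\rfloor-1\big),\qquad\text{so that}\qquad T_j\le t-p_j(t)<2T_j .
\]
For each positive multiple $s$ of $T_j$ we compute a version $\mathcal V_j(s)$ of rank $j$ and time $s$. For $j=L+1$ it is a base, built by Lemma~\ref{lem:base}. For $j\le L$ it is obtained from $\mathcal V_{j+1}(p_{j+1}(s))$ by Lemma~\ref{lem:refresh}. For $s\le0$ we put $G^s=G^0$ and let $\mathcal V_j(s)$ be a base for $G^0$. Building this base is the only preprocessing, and it is trivial if $G^0$ is empty.

The computation of $\mathcal V_j(s)$ takes $\bigO(T_j)$ rounds, with a constant independent of $j$. We spread it over the batches $s+1,\dots,s+T_j$. Then $\mathcal V_j(p_j(t))$ is complete once the background work of batch $t$ is done. In particular, the input of every computation is ready when it starts. The $L+2$ ranks advance side by side on separate machines, for $\bigO(1)$ rounds per batch. Their requests for profiles are served jointly.

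\paragraph{Memory requirements}
At time $t$ we keep the versions $\mathcal V_j(p_j(t))$, those under construction, the versions from which the latter are derived, and the bases of all of these. The times of these bases are at least $t-\bigO(\sum_jT_j)=t-\bigO(q^3)$. So there are $\bigO(1)$ bases, and the log has $\bigO(kq^3)$ entries.

Each of the $\bigO(L)$ other versions is at most $L+1$ refreshes away from its base, so it takes $k\poly(q)$ words. Only ranks $L$ and $L+1$ use a copy of the graph, which they take when they start. The global memory is thus $\bigO(q(n+m))+k\poly(q)=\bigO((n+m)n^\eps)$ in general. If $k\le Sq$, it is $\bigO(n+m)+S\poly(q)=\bigO(n+m)$.

\subsection{Query operation.}
We now finish the proof of Lemma~\ref{lem:ds}. After batch $t$ we use the version $\mathcal V_0(p_0(t))$. Its times are $t_0=p_0(t)$ and $t_j=p_j(t_{j-1})$, so
\[
t-t_j<2(T_0+\dots+T_j)<3\cdot4^j .
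\]
The classes of a node of level $j$ are edge-disjoint subsets of $G^{t_j}$. So one of them has at most $3k4^j/q_j$ edges that are absent from $G^t$. We count the absent edges of every class, using the profiles of the endpoints of the logged updates. These $\poly(q)$ counts fit on one machine.

Let $x_L$ be the root. For $j=L,\dots,0$, let $x_{j-1}$ be the child of $x_j$ whose matching has the fewest absent edges, and denote this matching by $M^{(j)}$. We list $M^{(L)},\dots,M^{(0)}$ using Lemma~\ref{lem:base} and the stored differences. They are vertex-disjoint by (I1). Let $M^\circ$ consist of their edges that belong to $G^t$. Let $F_j$ be the set of endpoints of the absent edges of $M^{(j)}$. Then
\[
|F_j|\le6k4^j/q_j=\bigO(k/\sqrt{q_j}).
\]

Put an edge $e$ of $G^t-V(M^\circ)$ in $E_j$ if $j$ is the largest index for which $e$ touches $V(M^{(j)})$. Such an edge touches $F_j$, because its endpoints are not matched in $M^\circ$. It also avoids $B_{x_j}$. For $j<L$, Lemma~\ref{lem:sparse} applied to $x_{j+1}$ gives
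\[
|E_j|\le|F_j|(D_{j+1}+q_{j+1})+k+3k4^{j+1}=\bigO(kq_j^{12}).
\]
For $j=L$ we have $|E_L|\le n^2=q_L^{\bigO(1)}$.

The edges not yet assigned lie in $G^t-B_{x_{-1}}$. They are not $0$-light. They are not colored at $x_0$ either, since its only class is $M^{(0)}$. By Lemma~\ref{lem:sparse} there are at most $4k$ of them. We add them to $E_0$, and one endpoint of each to $F_0$. The result is a $c$-layering for a constant $c$, and Lemma~\ref{lem:ds} follows.\qed

\section{Deterministic Maximal Matching in Batch Dynamic \MPC.}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $\alpha,\eps\in(0,1)$ be constants and let $S=n^\alpha$. There is a deterministic \MPC{} algorithm with local memory $\bigO(S)$ and global memory $\bigO(n+m)$ that maintains a maximal matching under batches of at most $k$ updates, using
\begin{itemize}
\item $\bigO(1+\log\lceil k/S\rceil)$ rounds for each batch, which is $\bigO(1)$ rounds for $k\in\bigO(S)$,
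\item no preprocessing if the initial graph is empty, and $\bigO(n^\eps)$ rounds of preprocessing otherwise.
\end{itemize}
Moreover, a batch of $k'\le S^{1-\eps}$ updates changes at most $3k'$ edges of the matching.
\end{theorem}

The rest of this section proves the theorem. Given Lemma~\ref{lem:ds}, the task is to find a maximal matching of a layered set of edges. There are $\Theta(\log\log n)$ layers, so we cannot process them one after another. We instead summarize each layer, so that all summaries fit on one machine together.

\subsection{Sparsification.}

\begin{fact}[Batson, Spielman, and Srivastava~\cite{BSS}]\label{fact:bss}
For $\delta\in(0,1)$, every graph on $\nu$ vertices with nonnegative edge weights has a reweighted subgraph with $\bigO(\nu/\delta^2)$ edges that preserves the weight of every cut within a factor $1\pm\delta$. It can be found in deterministic polynomial time.
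\end{fact}

The fact extends to multigraphs by merging parallel edges.

\begin{lemma}\label{lem:net}
Let $S^{-1/4}\le\delta\le1/2$, and let $E$ be a set of at most $S\delta^{-\bigO(1)}$ edges. In $\bigO(1)$ rounds and with global memory $\bigO(|E|+S)$, one can deterministically find a set $E'\subseteq E$ of $\bigO(\delta S)$ edges with the following property. Every vertex cover of $E'$ of size at most $4\delta^4S$ covers all but $\bigO(\delta|E|)$ edges of $E$.
\end{lemma}
\begin{proof}
Assume that $E$ is nonempty, and let $\theta=|E|/(\delta^3S)$. Each vertex of degree at least $\theta$ forms a bucket of its own. Using prefix sums, pack the other vertices into \emph{small} buckets of total degree at most $2\theta$, so that there are $\bigO(\delta^3S)$ buckets altogether. Form a bipartite multigraph $H$ with a left and a right copy of each bucket. An edge $uv\in E$ with $u<v$ joins the left copy of the bucket of $u$ to the right copy of the bucket of $v$.

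Let $w$ be a nonnegative weight function on the edges of $H$, with total weight $\|w\|$. For a set $W$ of vertices of $H$, the weight of the edges inside $W$ is
\[
w[W]=\frac12\Big(\sum_{v\in W}\operatorname{cut}_w(\{v\})-\operatorname{cut}_w(W)\Big).
\]
Apply Fact~\ref{fact:bss}, and round the weights down to multiples of $1/S$. This leaves $\bigO(\delta S)$ edges, and changes every $w[W]$ by at most $2\delta\|w\|+\bigO(\delta)$. A machine holding $\bigO(S)$ weighted edges can find weights with these properties by exhaustive search in $\bigO(S)$ space. We call this \emph{reducing} the edges.

Give each edge weight $1$, and place the edges on $\lceil|E|/S\rceil$ machines. Make these machines the leaves of a tree of arity $\lceil1/\delta\rceil$, which has constant depth. Every machine in the tree reduces the union of the edges it holds or receives, and passes the result to its parent. Let $E'$ be the result at the root.

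Consider the weight function formed by all edges at one level of this tree. Passing to the next level changes each $w[W]$, and in particular $\|w\|$, by at most $2\delta\|w\|+\bigO(\delta|E|)$. So the total change is $\bigO(\delta|E|)$. Consequently, a set $W$ that contains no edge of $E'$ contains only $\bigO(\delta|E|)$ edges of $E$.

Now let $Z$ be a vertex cover of $E'$ with $|Z|\le4\delta^4S$. Let $W$ consist of the copies of the buckets disjoint from $Z$. Then $W$ contains no edge of $E'$. An edge of $E$ not covered by $Z$ either lies inside $W$, or has an endpoint in a small bucket that meets $Z$. There are at most $2\theta|Z|\le8\delta|E|$ edges of the second kind.
\end{proof}

\subsection{The algorithm for the Maximal Matching problem.}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $k>Sq$, then $\log(k/S)=\Omega(\log n)$, and we recompute the matching with Lemma~\ref{lem:shrink}. So assume that $S\le k\le Sq$, and let $\tau=k/S$. Lemma~\ref{lem:ds} gives a matching $M^\circ$ and a $c$-layering. We extend $M^\circ$ to a maximal matching. Whenever we add edges to it, we delete the edges touching them from all layers.

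\paragraph{High layers}
Call a layer $j$ \emph{high} if $q_j\ge(C\tau)^4$, where $C\ge c$ is a sufficiently large constant. For a high layer let $\delta_j=q_j^{-1/16}$. Then $S^{-1/4}\le\delta_j\le 1/2$, and
\[
|F_j|\le\delta_j^4S,\qquad\sum_{i\ge j}|F_i|\le2\delta_j^4S,\qquad|E_j|\le Sq_j^{c+1}=S\delta_j^{-16(c+1)} .
\]
In one iteration, we apply Lemma~\ref{lem:net} to all high layers in parallel, with parameter $\delta_j$ for layer $j$. The resulting sets $E'_j$ have total size $\sum_j\bigO(\delta_jS)=\bigO(S)$, so we collect them on one machine. This machine builds a matching greedily, scanning the sets in \emph{decreasing} order of $j$. We add this matching to the solution.

Consider the greedy matching just after $E'_j$ has been scanned. Each of its edges touches $\bigcup_{i\ge j}F_i$, so it has at most $4\delta_j^4S$ vertices. These vertices cover $E'_j$. By Lemma~\ref{lem:net}, the iteration multiplies $|E_j|$ by $\bigO(\delta_j)$, which is at most $q_j^{-1/32}$ if $C$ is large enough. This holds for all high layers at once. After $\lceil32(c+2)\rceil$ iterations, each high layer has at most $S/q_j$ edges, so together they have $\bigO(S)$ edges.

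\paragraph{The remaining edges}
The other layers have $\bigO(S\tau^{4c+1})$ edges in total. So $\bigO(1+\log\tau)$ applications of Lemma~\ref{lem:shrink} to all remaining edges leave at most $S$ edges. One machine collects them and completes the matching greedily. No edge of $G^t$ is left with two unmatched endpoints, so the matching is maximal.

\paragraph{Small batches}
The data structure does not depend on the matchings that we output. So if a batch has $k'\le S^{1-\eps}$ updates, we may do the background work as usual, but obtain the output from the previous one.

Remove the deleted edges from the previous output. As observed in~\cite{NO}, every edge with two unmatched endpoints touches one of the at most $2k'$ endpoints of updated edges. So a matching of such edges has at most $2k'$ edges and $4k'$ vertices. Apply Lemma~\ref{lem:net} to these edges with $\delta=S^{-\eps/4}$, noting that $4k'\le4\delta^4S$. Add a maximal matching of $E'$ to the solution, and repeat. Each repetition multiplies the number of edges with two unmatched endpoints by $\bigO(\delta)=n^{-\Omega(1)}$, so $\bigO(1)$ repetitions suffice. At most $k'$ edges leave the matching, and at most $2k'$ enter it.
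\end{proof}

\section{Batches of Any Size: a Reduction to the Static Problem.}\label{sec:all}
We now prove the converse of Proposition~\ref{prop:lower}. For $k<S$ it follows from Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:all}
Let $k\ge S$. Suppose that an algorithm $\mathcal A$ with local memory $\bigO(S)$ and global memory $P$ finds a maximal matching of any $n$-vertex graph with at most $k$ edges in $R\ge1$ rounds, with failure probability at most $\eta$. Then a maximal matching can be maintained under batches of at most $k$ updates, using
\begin{itemize}
\item $\bigO(R)$ rounds for each batch,
\item local memory $\bigO(S)$ and global memory $P+\bigO((n+m)n^\eps)$,
\item the same preprocessing as in Theorem~\ref{thm:main}.
\end{itemize}
Each answer is correct with probability $1-\bigO(\eta)-e^{-\Omega(\sqrt k)}$, even if the adversary sees the entire state of the algorithm when choosing the batch.
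\end{theorem}

\begin{proof}
We run the deterministic algorithm of Lemma~\ref{lem:ds}, and extend $M^\circ$ with fresh random bits after each batch. It therefore suffices to handle an arbitrary fixed $c$-layering. A graph with $\bigO(k)$ edges can be handled by $\bigO(1)$ calls to $\mathcal A$: process $k$ edges at a time, and drop the edges that touch vertices matched earlier.

Unlike the greedy algorithm of Section~\ref{sec:main}, $\mathcal A$ need not give priority to higher layers. We enforce the priority by making the samples of different layers vertex-disjoint. For this we need the layers to have bounded degrees.

\paragraph{Bounding the degrees}
For $e\in E_j$, let $d(e)$ be the larger of the degrees of its endpoints in $E_j$. Let $i\le L$ be the largest index with $q_i\le d(e)$. If $q_i\ge q_j^{4c}$, we move $e$ to $E_i$ and add an endpoint of degree $d(e)$ to $F_i$. All moves are decided from the original layering and made simultaneously.

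For such a pair $i,j$, layer $j$ adds at most $ckq_i^{1/4}$ edges to $E_i$, and at most $2|E_j|/q_i\le2ckq_i^{-3/4}$ vertices to $F_i$. At most $i+1=\bigO(q_i^{1/4})$ layers contribute to layer $i$. So we still have a layering, with a larger constant.

Moreover, $d(e)<2q_i^2$ if $i<L$, and $d(e)\le n=q_i^{\bigO(1)}$ if $i=L$. An edge that is not moved has $q_i<q_j^{4c}$. Hence every edge that ends up in layer $\ell$ has $d(e)\le 2q_\ell^{\bigO(1)}$. These edges come from at most $\ell+1$ original layers. After increasing $c$, we may thus assume that each $E_j$ has maximum degree at most $cq_j^c$.

\paragraph{One step}
Let $j_0$ be a sufficiently large constant, and let $a$ be an integer constant with $2^a\ge4(c+1)$. Then $q_{j+a}^{1/4}\ge q_j^{c+1}$. A \emph{step} treats the nonempty layers $j\ge j_0$ in one residue class modulo $a$, as follows.
\begin{enumerate}
\item Sample each edge of $E_j$ independently with probability $\min\{1,kq_j^{-1/4}/|E_j|\}$.
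\item Let $U_j$ be the set of endpoints of the edges sampled from layers above $j$. Discard the sampled edges of $E_j$ that touch $U_j$.
\item Use $\mathcal A$ to find a maximal matching of all remaining sampled edges. Add it to the solution, and delete the edges touching it from all layers.
\end{enumerate}

Recall that $q_j\le S\le k$. By the Chernoff bound, with probability $1-e^{-\Omega(\sqrt k)}$ the sample of every layer $j$ has at most $2kq_j^{-1/4}$ edges. If this fails, we give up on the batch. Otherwise the samples have $\bigO(k)$ edges in total, so the step takes $\bigO(R)$ rounds. Also $|U_j|=\bigO(kq_{j+a}^{-1/4})$, so $U_j$ touches $\bigO(k/q_j)$ edges of $E_j$.

\paragraph{Progress of a step}
After the discarding, the samples of different layers are vertex-disjoint. So the new matching is maximal within each of them. Let $Z_j$ be the set of endpoints of its edges from layer $j$. Then $Z_j$ covers all sampled edges of $E_j$ that avoid $U_j$, and $|Z_j|\le2|F_j|\le z$, where $z=2ck/\sqrt{q_j}$.

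The edges of $E_j$ have at most $2ckq_j^c$ endpoints. The number of sets of at most $z$ of them is at most
\[
\big(e\,q_j^{c+1/2}\big)^{z}=\exp\big(\bigO(kq_j^{-1/2}\log q_j)\big).
\]
Condition on $U_j$, which is independent of the sample of layer $j$. Fix such a set that fails to cover more than $q_j^{-1/8}|E_j|$ of the edges of $E_j$ avoiding $U_j$. The probability that none of these uncovered edges is sampled is at most $\exp(-kq_j^{-3/8})$. For $j\ge j_0$, the union bound shows that $Z_j$ is none of these sets, except with probability $\exp(-kq_j^{-3/8}/2)\le\exp(-\sqrt k/2)$. So the step leaves at most
\[
q_j^{-1/8}|E_j|+\bigO(k/q_j)
\]
edges in each layer $j$ that it treats.

\paragraph{Finishing}
We perform $\lceil8(c+1)\rceil$ steps for each of the $a$ residue classes. Then every layer $j\ge j_0$ has $\bigO(k/q_j)$ edges. The layers below $j_0$ had $\bigO(k)$ edges from the start. So $\bigO(k)$ edges remain, and $\bigO(1)$ further calls to $\mathcal A$ complete the matching. The failure probability follows from a union bound over the $\bigO(1)$ calls and the $\bigO(L)$ pairs of a step and a layer.
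\end{proof}

\end{document}
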